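# Algebraic hyperbolicity without scrolls: a short proof of the Day–Raha theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Day and Raha gave a criterion for the algebraic hyperbolicity of the zero locus $X$ of a very general section of a vector bundle on a homogeneous variety. We give a short proof, which also removes their condition on the top Chern class. The proof uses one bundle twice: the twisted tangent bundle of the universal family, restricted to $X$. This bundle is nef, so $X$ contains no rational curve. The absence of rational curves makes the bundle ample, and its ampleness makes $X$ algebraically hyperbolic.

## 1. Introduction

We work over $\mathbb C$. A projective variety $X$ with an ample divisor $H$ is *algebraically hyperbolic* if there is an $\varepsilon>0$ such that $2g-2\ge\varepsilon\,H\cdot C$ for every integral curve $C\subset X$ of geometric genus $g$.

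### Setting

Let $A\subset\mathbb P^{N_1}\times\dots\times\mathbb P^{N_m}$ be a projective homogeneous variety of dimension $D$. Let $L_i=\mathcal O_A(H_i)$ be the pullback of $\mathcal O(1)$ from the $i$-th factor, and put $H=H_1+\dots+H_m$. For a globally generated bundle $F$ on $A$, set
$$M_F=\ker\big(H^0(F)\otimes\mathcal O_A\to F\big).$$
The fibre of $M_F$ at $x$ is the space of sections of $F$ vanishing at $x$.

Let $E$ be a globally generated bundle on $A$ of rank $k\le D-2$. We assume that the multiplication map
$$\bigoplus_{i=1}^m M_{L_i}\otimes H^0(E\otimes L_i^{-1})\longrightarrow M_E\quad\text{is surjective.}\tag{SD}$$
Read fibre by fibre, this is the surjectivity required in the definition of a *section-dominating collection* [CR2, Definition 2.3]. We do not need the other requirements of that definition.

Let $X$ be the zero locus of a very general section of $E$. Its dimension is $n=D-k\ge2$.

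### Previous results

**Theorem (Day–Raha [DR, Theorem 1.1]).** *Assume that $L_1,\dots,L_m$ is a section-dominating collection for $E$, that $X$ is smooth and irreducible of codimension $k$, and that*
$$K_A=\sum a_iH_i,\qquad c_1(E)=\sum d_iH_i,\qquad c_k(E)=\sum_{|\alpha|=k} d_\alpha H_1^{\alpha_1}\cdots H_m^{\alpha_m}.$$
*Suppose that $d_i\ge D-k-a_i-1$ for all $i$, and that one of the following holds:*

1. *All these inequalities are strict.*
2. *For each $r$ there is a $\lambda\in\mathbb Z_{\ge0}^m$ with $|\lambda|=k-1$ and $d_{\lambda+\mathbf e_r}\ne0$, such that $a_i+d_i>d_{\lambda+\mathbf e_i}/d_{\lambda+\mathbf e_r}$ for all $i\ne r$. Here the $\mathbf e_i$ are the standard basis vectors.*

*Then $X$ is algebraically hyperbolic.*

Case 1 follows from the variational method of Clemens, Ein and Voisin [Cl, Ei, Vo]. The difficulty lies in the case of equality. That case includes the very general quintic surface, for which Coskun and Riedl introduced their scroll method [CR1]. The method was developed further in [CR2], by Yeong [Ye] and by Mioranci [Mi].

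Day and Raha begin with equivariant families of curves and sort the curves into types. For the extremal types they build a surface scroll, enlarge it by iterated cones, compute the Chow class of the result, and intersect it with $X$. Condition 2 comes from this computation. I know of no other proof in this generality.

In particular ambient spaces one can go below their degree bound. See Bastianelli–Pacienza [BP] for complete intersections in projective space, and Lou–Zhao [LZ] for the sextic threefold. The preprint [HT], whose text I could not consult, concerns hypersurfaces in rational homogeneous spaces of Picard number one. We do not treat these lower degrees.

### What is new

**Theorem 1.** *In the setting above, suppose that $K_A+c_1(E)-(n-1)H$ is nef. Then $X$ is algebraically hyperbolic.*

Under the hypotheses of Day and Raha,
$$K_A+c_1(E)-(n-1)H=\sum_i\big(a_i+d_i-(D-k-1)\big)H_i,$$
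which is nef. So **Theorem 1 contains their theorem, with conditions 1 and 2 both deleted**. For example, surfaces of degree $(3,3,3)$ in $(\mathbb P^1)^3$, treated separately in [CR2], satisfy neither condition but fall under Theorem 1.

The proof uses no equivariant families, types of curves, scrolls, cones or Chow ring computations, and it has no case distinction. Homogeneity enters only through the global generation of $T_A$. In particular, $E$ need not be invariant under the group.

The ingredients have precedents.

- Lemma 2 is the classical starting point of the variational method.
- Lemma 3 adapts Brotbek's proof that, for smooth $X\subset\mathbb P^N$, the bundle $\Omega_X(2)$ is ample exactly when $X$ contains no line [Br, Proposition 4.2]. A finite map to a Grassmannian is also used in one subcase of [LZ].
- Ito, Moraga, Raychaudhury and Yeong [IMRY] deduce hyperbolicity of hypersurfaces from positivity of the ambient tangent bundle and of twisted kernel bundles, without a group action. Caucci [Ca] applies their criterion to a boundary case on abelian varieties.

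The new point is that the weak bound $2g-2\ge0$ supplies exactly the ampleness needed to improve itself. Both lemmas are proved in full below.

### Standard facts

We write $\mathbb P(F)$ for the bundle of one-dimensional quotients of $F$. A vector bundle $F$ on a projective variety is *nef* (or *ample*) if $\mathcal O_{\mathbb P(F)}(1)$ is. Besides generic smoothness and the existence of Hilbert schemes, we use three textbook facts [La, §§6.1–6.2].

- **(a)** Quotients, direct sums and extensions of nef bundles are nef. The same holds for ample bundles.
- **(b)** If $F$ is nef and $f$ is a map from a smooth projective curve, then every quotient bundle of $f^*F$ has degree $\ge0$.
- **(c)** If $F$ is ample and $L$ is a line bundle, then $\operatorname{Sym}^\nu F\otimes L$ is globally generated for $\nu\gg0$.

## 2. Proof of Theorem 1

Put $V=H^0(A,E)$ and
$$\mathcal X=\{(x,s)\in A\times V: s(x)=0\}.$$
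The fibre of $\mathcal X\to V$ over $s$ is the zero scheme $X_s$ of $s$. Over $A$, the variety $\mathcal X$ is the total space of $M_E$, so it is smooth of dimension $\dim V+n$. By generic smoothness, $\mathcal X\to V$ is smooth of relative dimension $n$ over a dense open set $V^\circ$.

**Lemma 2.** *Let $s\in V^\circ$ be very general and $X=X_s$. For every nonconstant map $f:C\to X$ from a smooth connected projective curve, the normal sheaf $N_f=\operatorname{coker}(T_C\to f^*T_X)$ is a quotient of $f^*T_{\mathcal X}$.*

*Proof.* Every smooth projective curve embeds in $\mathbb P^3$, so the graph of any map $C\to X_s$ is a smooth curve in $\mathbb P^3\times X_s$. The relative Hilbert scheme therefore gives countably many families which together contain all such maps, for all $s\in V^\circ$. Each consists of a variety $S$, a morphism $u:S\to V^\circ$, a smooth projective family of curves $\mathcal C\to S$, and a morphism $\Phi:\mathcal C\to\mathcal X$ over $V$.

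By generic smoothness and noetherian induction, we may subdivide each $S$ into finitely many locally closed pieces so that each $u$ is either smooth or not dominant. Take $s$ outside the closures of the images of the non-dominant maps.

Then $f$ is the fibre over some point $t\in S$ of a family with $u$ smooth. Replacing $S$ by a smooth slice through $t$, we may assume that $du:T_tS\to V$ is an isomorphism. The differential of $\Phi$ gives a commutative diagram with exact rows:
$$
\begin{array}{ccccccccc}
0&\to&T_C&\to&T_{\mathcal C}|_C&\to&T_tS\otimes\mathcal O_C&\to&0\\
&&\downarrow&&\downarrow&&\downarrow{\scriptstyle\cong}\\
0&\to&f^*T_X&\to&f^*T_{\mathcal X}&\to&V\otimes\mathcal O_C&\to&0.
\end{array}
$$
By the snake lemma, $N_f$ is the cokernel of the middle arrow. ∎

**Lemma 3.** *For each $i$, the bundle $M_{L_i}(H)|_X$ is nef. It is ample if $X$ contains no rational curve.*

*Proof.* Put $W=H^0(A,L_i)$. We may assume $\dim W\ge2$, since otherwise $M_{L_i}=0$. Let $\varphi:A\to\mathbb P(W)$ be the map defined by $L_i$. Let $q:A\to B=\prod_{j\ne i}\mathbb P^{N_j}$ be the projection, where $B$ is a point if $m=1$. The given embedding of $A$ factors through $(\varphi,q)$, so $(\varphi,q)$ embeds $X$ in $\mathbb P(W)\times B$.

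Consider $\pi:P=\mathbb P(M_{L_i}|_X)\to X$. A point of $P$ over $x$ is a hyperplane in the space of linear forms vanishing at $\varphi(x)$. Equivalently, it is a line $\ell\subset\mathbb P(W)$ through $\varphi(x)$. Let $Q$ be the rank two quotient of $W\otimes\mathcal O_P$ whose fibre at $(x,\ell)$ is $H^0(\ell,\mathcal O_\ell(1))$. Evaluation at $\varphi(x)$ gives an exact sequence
$$0\to\mathcal O_P(1)\to Q\to\pi^*L_i\to0.\tag{1}$$
Hence $\mathcal O_P(1)\otimes\pi^*L_i=\det Q$ is the pullback of the Plücker line bundle on the Grassmannian $\mathbb G$ of lines in $\mathbb P(W)$. It follows that $\mathcal O_P(1)\otimes\pi^*\mathcal O(H)$ is the pullback of an ample line bundle under
$$\gamma:P\to\mathbb G\times B,\qquad(x,\ell)\mapsto(\ell,q(x)).$$
This proves nefness.

The fibre of $\gamma$ over $(\ell,z)$ is $X\cap(\ell\times\{z\})$. If $X$ contains no rational curve, all these fibres are finite. Then $\gamma$ is a finite morphism, and the pullback is ample. ∎

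*Proof of Theorem 1.* Put $F=(T_{\mathcal X}|_X)(H)$. Since $\mathcal X$ is the total space of $M_E$, there is an exact sequence
$$0\to M_E(H)|_X\to F\to T_A(H)|_X\to0.\tag{2}$$
As $A$ is homogeneous, $T_A$ is globally generated. So $T_A(H)$ is a quotient of a sum of copies of $\mathcal O(H)$, and is ample. By (SD), Lemma 3 and (a),
$$F\text{ is nef, and }F\text{ is ample if }X\text{ contains no rational curve.}\tag{3}$$

Let $f:C\to X$ be the normalization of an integral curve, of genus $g$ and degree $e=\deg f^*H$. Put
$$G=(N_f/\text{torsion})\otimes f^*\mathcal O(H).$$
This is a vector bundle of rank $n-1\ge1$, and by Lemma 2 it is a quotient of $f^*F$. By adjunction and our hypothesis, $K_X-(n-1)H$ is nef. Therefore
$$\deg G\ \le\ \deg N_f+(n-1)e\ =\ 2g-2-\deg f^*\big(K_X-(n-1)H\big)\ \le\ 2g-2.\tag{4}$$

Since $F$ is nef, (b) and (4) give $2g-2\ge0$. So $X$ contains no rational curve, and $F$ is ample by (3).

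By (c), there is a $\nu\ge1$, independent of $f$, such that $(\operatorname{Sym}^\nu F)(-H)$ is globally generated. Then $\operatorname{Sym}^\nu G\otimes f^*\mathcal O(-H)$ is globally generated too, so its slope $\frac{\nu\deg G}{n-1}-e$ is nonnegative. By (4),
$$2g-2\ \ge\ \frac{n-1}{\nu}\,e.$$
Thus $X$ is algebraically hyperbolic. ∎

## 3. Complement: an explicit constant

This section is not needed for Theorem 1. It shows that the argument becomes effective after one degree count, in the spirit of [CR1].

**Proposition 4.** *In Theorem 1, suppose that $X\subset\prod_j\mathbb P(H^0(A,L_j))$ is cut out set-theoretically by forms of multidegree $(b,\dots,b)$, with $b\ge1$. Put $\delta=1/b$ if $m=1$, and $\delta=1/(b+1)$ otherwise. Then every integral curve $C\subset X$ of geometric genus $g$ satisfies*
$$2g-2\ \ge\ \big(K_X-(n-1)H\big)\cdot C+(n-1)\,\delta\,H\cdot C.$$

*Proof.* Fix $i$ and use the notation of Lemma 3. Take any map $\Gamma\to P$ from a smooth connected projective curve, and pull all bundles back to $\Gamma$. Let $\xi$, $e_i$ and $e$ be the degrees of $\mathcal O_P(1)$, $L_i$ and $H$ on $\Gamma$. We claim that
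$$b(\xi+e)\ge e_i.\tag{5}$$

Fix a point $c_0\in\Gamma$, with image $(x_0,\ell_0)$. Since $X$ contains no rational curve, there are a point $y\in\ell_0$ and a defining form $\Theta$ of $X$ with $\Theta(y,q(x_0))\ne0$. Choose $h\in W$ vanishing at $y$ but not at $\varphi(x_0)$.

Substitute the sections $h\wedge w$ of $\det Q$ for the coordinates $w\in W$ in the $i$-th group of variables of $\Theta$, and leave the other groups unchanged. This gives a section $\sigma$ of $(\mathcal O_P(1)\otimes\mathcal O(H))^{\otimes b}$ on $\Gamma$. At $c_0$, the $h\wedge w$ are homogeneous coordinates of $y$, so $\sigma\ne0$.

Let $Z\subset\Gamma$ be the zero divisor of $h$ as a section of $L_i$. It has degree $e_i$. On the scheme $Z$, the section $h$ of $Q$ lies in the subbundle $\mathcal O_P(1)$ of (1), so $h\wedge w=h\otimes w(x)$. Hence $\sigma|_Z=h^b\,\Theta(x)=0$. This proves (5).

If $m=1$, then (5) reads $\xi+e\ge e/b$. In general, $\deg Q\ge0$ gives $\xi+e\ge e-e_i$, and adding this to (5) gives $\xi+e\ge e/(b+1)$. Thus the $\mathbb Q$-twisted bundle $M_{L_i}|_X\langle(1-\delta)H\rangle$ is nef. So is $T_A\langle(1-\delta)H\rangle$.

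Facts (a) and (b) also hold for $\mathbb Q$-twists [La, §6.2]. By (SD) and (2), $F\langle-\delta H\rangle$ is nef. The bundle $G$ attached to $C$ therefore has degree at least $(n-1)\delta\,H\cdot C$, and (4) gives the result. ∎

For $E=\bigoplus_j\mathcal O(b_j)$ on $\mathbb P^N$ with all $b_j\ge1$, condition (SD) holds because the ideal of a point is generated by linear forms. This gives the following.

**Corollary 5.** *Let $X\subset\mathbb P^N$ be a very general complete intersection of multidegree $(b_1,\dots,b_k)$, with $k\le N-2$ and $\sum b_j\ge2N-k$. Every integral curve $C\subset X$ of geometric genus $g$ satisfies*
$$2g-2\ \ge\ \Big(\sum_j b_j-(2N-k)+\frac{N-k-1}{\max_j b_j}\Big)\deg C.$$

For surfaces of degree $d\ge5$ in $\mathbb P^3$, this is the bound $2g-2\ge(d-5+\tfrac1d)\deg C$ of [CR1].
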